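\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{question*}{Question}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Testing Function Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the isomorphism testing problem for a known Boolean function $f$ of $n$ variables, one queries an unknown function $g$ in order to decide whether it equals $f$ up to a permutation of the variables, or is far from every such function. It is known that $O(n\log n)$ queries suffice for every $f$, and that $\Omega(n)$ queries are needed for almost every $f$.

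We show that both bounds are tight. Almost every function can be tested with $O(n)$ non-adaptive queries and one-sided error. On the other hand, an explicit quadratic polynomial requires $\Omega(n\log n)$ queries, even from adaptive testers with two-sided error. The same construction shows that the hardest $k$-junta requires $\Theta(k\log k)$ queries in the entire range $k\le n$, while $O(k\log(2n/k))$ queries suffice for almost every $k$-junta.

The tester resembles the approach of Alon and Weinstein to local correction, in which one recovers a single permuted input instead of the permutation. The lower bound applies an inequality of Sa\u{g}lam to walks between antipodal vertices of the cube.
\end{abstract}

\section{Introduction}

Testing function isomorphism is the task of recognizing a given Boolean function, from a few of its values, after its variables have been renamed. For a vector $x\in\ZZ_2^n$ and a permutation $\sigma\in\calS_n$, write $x_\sigma=(x_{\sigma(1)},\ldots,x_{\sigma(n)})$. The \emph{isomorphic copies} of a function $f:\ZZ_2^n\to\ZZ_2$ are the functions $f_\sigma(x)=f(x_\sigma)$.

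\begin{question*}
How many queries are needed to distinguish the isomorphic copies of $f$ from the functions that are far from all of them? What is the answer for a typical $f$, and what is it for the hardest one?
\end{question*}

The problem was introduced by Fischer, Kindler, Ron, Safra and Samorodnitsky~\cite{FKRSS}, and lower bounds for general classes of functions were obtained by Blais and O'Donnell~\cite{BO}. The works of Alon and Blais~\cite{AB} and of Chakraborty, Garc\'ia-Soriano and Matsliah~\cite{CGM}, combined in~\cite{ABCGM}, placed both the typical and the worst-case complexity between $\Omega(n)$ and $O(n\log n)$. To the best of our knowledge, neither of these logarithmic gaps has been narrowed since. In this work we close both.

The upper bound of $O(n\log n)$ is the cost of learning the permutation. A similar cost is avoided in local correction. There one is promised that $g$ is close to some $f_\sigma$, and is asked for the value $f_\sigma(x)$ at a specified point. The junta corrector of Alon and Weinstein~\cite{AW} never locates the relevant variables. It fits the observed values of $g$ to the known function, and obtains just the permuted input to the junta at the point $x$. The fit is unique because a typical function is far from its own isomorphic copies.

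The vector $x_\sigma$ has only $n$ bits, and we will see that for a typical $f$ it can be recovered with $O(n)$ queries. A tester has no promise on $g$, so the recovered vectors need not come from any one permutation. However, this last property can itself be tested, using a constant number of them.

\subsection{Preliminaries}

The \emph{distance} between two functions is the fraction of inputs on which they differ. They are $\eps$-close if it is at most $\eps$, and $\eps$-far if it is at least $\eps$. Logarithms are in base 2, and $0<\eps\le 1/2$ throughout.

\begin{definition*}
An \emph{$\eps$-tester for $f$} is a randomized algorithm that knows $f$ and queries a function $g$. It accepts with probability at least $2/3$ if $g$ is an isomorphic copy of $f$, and rejects with probability at least $2/3$ if $g$ is $\eps$-far from every such copy. It has \emph{one-sided error} if it always accepts the copies of $f$, and it is \emph{non-adaptive} if its queries do not depend on the answers.
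\end{definition*}

We count queries only, and make no claims about running time. A \emph{$k$-junta} is a function that depends on at most $k$ of its $n$ variables, and its \emph{core} is the corresponding function of $k$ variables. A statement holds for \emph{almost every} $k$-junta if the fraction of cores for which it fails tends to zero as $k$ grows. Taking $k=n$ gives the meaning of ``almost every function''.

For juntas, it is shown in~\cite{ABCGM} that every $k$-junta has an $\eps$-tester with $O(k\log k/\eps)$ queries, and that for a small constant $\eps$, almost every $k$-junta requires $\Omega(k)$ queries. Sa\u{g}lam~\cite{S} later proved that the parity of $k$ variables requires $\Omega(k\log k)$ queries when $n$ is at least of order $k^2$. This determines the worst case for small juntas, but it gives nothing new for general functions of $n$ variables. The following folklore bound explains why.

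\begin{prop}\label{prop:occam}
If $f$ has $N$ distinct isomorphic copies, then it has an $\eps$-tester with $\lceil \ln(3N)/\eps\rceil$ queries.
\end{prop}

\begin{proof}
Query $g$ at $q=\lceil \ln(3N)/\eps\rceil$ random points, and accept if some copy of $f$ agrees with all the answers. If $g$ is $\eps$-far from every copy, this happens with probability at most $Ne^{-\eps q}\le 1/3$.
\end{proof}

A parity has at most $2^n$ copies, so $O(n/\eps)$ queries always suffice for it. A function that requires $\Omega(n\log n)$ queries must have $n^{\Omega(n)}$ copies.

\subsection{Our results}

A typical function has the maximum possible number $n!$ of copies. Our first result is that it can nevertheless be tested with linearly many queries.

\begin{theo}\label{thm:typical}
Almost every function $f:\ZZ_2^n\to\ZZ_2$ has, for every $\eps$, a non-adaptive $\eps$-tester with one-sided error that makes $O(n\log(1/\eps)+1/\eps)$ queries.
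\end{theo}

A variant of the tester also tolerates a small constant rate of noise (Proposition~\ref{prop:tolerant}). By first searching for the relevant variables, we obtain a version for juntas. It improves on $O(k\log k)$ whenever $n=k^{1+o(1)}$.

\begin{theo}\label{thm:juntas}
Almost every $k$-junta of $n$ variables has, for every $\eps$, an $\eps$-tester that makes $O(k\log(2n/k)+k\log(1/\eps)+1/\eps)$ queries.
\end{theo}

Neither theorem extends to all functions. For $0\le s\le m/3$, consider the following polynomial over $\ZZ_2$ in the variables $x_1,\ldots,x_m,y_1,\ldots,y_m$:
\begin{equation}\label{eq:F}
F_{m,s}=\sum_{a=1}^{s}\Big(x_{3a}y_{3a}+x_{3a}(y_{3a-1}+y_{3a-2})+y_{3a}(x_{3a-1}+x_{3a-2})\Big)+\sum_{i=3s+1}^{m}x_iy_i\ .
\end{equation}
Viewed as edges, its monomials form $m-3s$ isolated edges and $s$ disjoint \emph{double stars}, that is, trees on six vertices with two adjacent vertices of degree three.

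\begin{theo}\label{thm:hard}
Let $n\ge k$, $m=\lfloor k/2\rfloor$ and $r=\lfloor m^{1/3}\rfloor$, and regard $F_{m,r}$ as a $k$-junta of $n$ variables. Every $\frac14$-tester for $F_{m,r}$ makes $\Omega(k\log k)$ queries, even if it is adaptive and has two-sided error. The implied constant does not depend on $n$.
\end{theo}

Together with the bounds quoted from~\cite{ABCGM}, these theorems answer the question above.

\begin{coro}
Fix a sufficiently small $\eps>0$. The query complexity of $\eps$-testing isomorphism is $\Theta(n)$ for almost every function of $n$ variables, and $\Theta(n\log n)$ for the hardest one. For the hardest $k$-junta it is $\Theta(k\log k)$, uniformly in $n\ge k$.
\end{coro}

Theorems~\ref{thm:typical} and~\ref{thm:juntas} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:hard} in Section~\ref{sec:lower}. Section~\ref{sec:conclusions} lists the questions that remain open.

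\section{Testing typical functions}\label{sec:upper}

The tester has two steps. The first uses $g$ to define a map $R:\ZZ_2^n\to\ZZ_2^n$, which equals $x\mapsto x_\sigma$ when $g=f_\sigma$, and verifies that $R$ is close to a map of this form. The second uses $R$ to compare $g$ with the corresponding copy of $f$. Each value of $R$ costs $O(n)$ queries, and for constant $\eps$ only a constant number of values are needed.

Section~\ref{sec:frames} establishes the property of $f$ that makes recovery possible. Section~\ref{sec:recover} defines $R$ and the checks applied to it, Section~\ref{sec:alg} presents the tester, and Section~\ref{sec:juntas} adapts it to juntas.

\subsection{Properties of typical functions}\label{sec:frames}

Assume that $n$ is large and put $D=\lceil\log(600n)\rceil$, so that $600n\le 2^D<1200n$. We show that the values of a random function on a subcube of dimension $D$ reveal where that subcube lies. This holds even if the directions of the subcube are unknown.

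\begin{definition}
A \emph{frame} is a map $c:\ZZ_2^D\to\ZZ_2^n$ of the form
$$
c(u)=a+u_1e_{i_1}+\cdots+u_De_{i_D}\ ,
$$
where $a\in\ZZ_2^n$, the $e_i$ are the unit vectors, and $i_1,\ldots,i_D$ are distinct. The point $a$ is the \emph{base} of the frame, and the function $f\circ c$ is its \emph{table}. We call $f$ \emph{locating} if any two frames with different bases have $\frac1{10}$-far tables.
\end{definition}

The next proof adapts the argument by which Alon and Weinstein~\cite{AW} show that a random core is far from its isomorphic copies. The identifiability of small neighborhoods in a random coloring of the cube has also been studied in the context of shotgun reconstruction~\cite{PRSc}.

\begin{prop}\label{prop:locating}
For large $n$, a random function $f:\ZZ_2^n\to\ZZ_2$ is locating with probability at least $1-e^{-n}$.
\end{prop}

\begin{proof}
Fix two frames $c,c'$ with different bases. The set of $u$ with $c(u)=c'(u)$ is either empty or an affine subspace that misses $0$, so it contains at most half of $\ZZ_2^D$. For each of the other vectors $u$, draw an edge between $c(u)$ and $c'(u)$.

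Both frames are injective, so the resulting multigraph has maximum degree at most two. Its components are paths and cycles, where a cycle may consist of two parallel edges. Deleting one edge from each cycle removes at most half of the edges, and hence the multigraph contains a forest with $2^D/4$ edges.

Along the edges of a forest, the bits $f(c(u))+f(c'(u))$ are independent and uniform. By Hoeffding's inequality, the probability that fewer than $2^D/10$ of them equal 1 is at most
$$
\exp\left(-2\cdot 0.1^2\cdot 2^D/4\right)\le e^{-3n}\ .
$$
For large $n$ there are at most $(2^nn^D)^2\le e^{2n}$ pairs of frames, and the union bound completes the proof.
\end{proof}

\subsection{Recovering the permuted input}\label{sec:recover}

The procedure \textsc{Recover} reads $g$ on a small subcube through $x$, and looks for the best match in $f$.

\begin{algorithm}[tbh]
\caption{\textsc{Recover}$(f,g,x)$}
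\begin{algorithmic}[1]
\STATE Query $G(u)=g(x+u_1e_1+\cdots+u_De_D)$ for every $u\in\ZZ_2^D$.
\STATE Find a frame $c$ whose table $f\circ c$ is closest to $G$, breaking ties by a fixed rule.
\STATE Return the base of $c$.
\end{algorithmic}
\end{algorithm}

The procedure is deterministic and non-adaptive. For every $g$ it therefore defines a map $R:\ZZ_2^n\to\ZZ_2^n$, where $R(x)$ is its output on $x$.

\begin{prop}\label{prop:recover}
If $f$ is locating and $g$ is $\delta$-close to $f_\sigma$, then $\Pr_x[R(x)\ne x_\sigma]\le 20\delta$. In particular, if $g=f_\sigma$ then $R(x)=x_\sigma$ for every $x$.
\end{prop}

\begin{proof}
The map $c^*(u)=(x+u_1e_1+\cdots+u_De_D)_\sigma$ is a frame with base $x_\sigma$. Suppose that $g$ and $f_\sigma$ differ on less than a $1/20$ fraction of the queried points. Then the distance from $G$ to $f\circ c^*$ is less than $1/20$, and so is the distance from $G$ to the closest table $f\circ c$. These two tables are at distance less than $1/10$, so $c$ has base $x_\sigma$ as well.

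For a uniform $x$, each queried point is uniform. By Markov's inequality, our supposition fails with probability at most $20\delta$.
\end{proof}

For an arbitrary $g$, we know nothing about $R$ in advance. We subject it to the following three checks, where $x,y,z\in\ZZ_2^n$ are independent and uniform, and $\wedge$ is the coordinatewise product:
\begin{align}
R(x)+R(y)&=R(x+y)\ ,\label{eq:c1}\\
R(x)\wedge R(y)&=R((x\wedge y)+z)+R(z)\ ,\label{eq:c2}\\
\textstyle\sum_iR(x)_i&=\textstyle\sum_ix_i\pmod 2\ .\label{eq:c3}
\end{align}
They involve five values of $R$, each at a uniformly distributed point, and every map $x\mapsto x_\sigma$ satisfies them. The first two are the familiar checks for dictatorships~\cite{BGS,PRSa}, applied to all the coordinates of $R$ at once. The third will force the $n$ dictators to be distinct. We use the analysis of the linearity test in the following form.

\begin{theo}[\cite{BLR}, see also {\cite[Chapter 2]{G}}]\label{thm:blr}
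Let $R$ be a map between two finite Abelian groups. If $\Pr_{x,y}[R(x)+R(y)\ne R(x+y)]\le\rho<1/6$, then $R$ is $2\rho$-close to a homomorphism.
\end{theo}

\begin{lemma}\label{lem:checks}
Let $R:\ZZ_2^n\to\ZZ_2^n$ be any map, and let $\rho$ be the probability that at least one of \eqref{eq:c1}--\eqref{eq:c3} fails. If $\rho<1/200$, then there is $\sigma\in\calS_n$ such that $\Pr_x[R(x)\ne x_\sigma]\le 1/100$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:blr}, $R$ is $2\rho$-close to a linear map $L=(L_1,\ldots,L_n)$. It suffices to show that $L$ permutes the coordinates.

Replace $R$ by $L$ at the four points appearing in~\eqref{eq:c2}. This shows that $L(x)\wedge L(y)\ne L(x\wedge y)$ with probability at most $9\rho<1/4$. For each $i$, the expression $L_i(x)L_i(y)+L_i(x\wedge y)$ is a bilinear form, and a non-zero bilinear form equals 1 with probability at least $1/4$. Hence this form vanishes identically. Taking $x=e_a$ and $y=e_b$ with $a\ne b$ gives $L_i(e_a)L_i(e_b)=0$, so $L_i$ is either zero or a single variable.

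Similarly, by~\eqref{eq:c3}, the linear form $\sum_iL_i(x)+\sum_ix_i$ equals 1 with probability at most $3\rho<1/2$, so it also vanishes identically. Thus each of the $n$ variables appears an odd number of times in the list $L_1,\ldots,L_n$. The list has only $n$ entries, so each variable appears exactly once.
\end{proof}

\begin{remark}
Computing a labeling locally and then checking its consistency is also the idea behind the local self-ordering of graphs, due to Goldreich and Wigderson~\cite{GW}. In our setting the labels belong to the $2^n$ inputs, and Lemma~\ref{lem:checks} certifies that they are induced by a permutation of the $n$ variables.
\end{remark}

\subsection{The algorithm}\label{sec:alg}

It remains to compare $g$ with $f_\sigma$ on about $1/\eps$ points. Calling \textsc{Recover} on each of them would cost $O(n/\eps)$ queries. Instead we take the points from a random subspace, as in the Goldreich--Levin algorithm~\cite{GL}. On this subspace the map $x\mapsto x_\sigma$ is determined by $O(\log(1/\eps))$ values, even when a few of them are wrong.

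\begin{prop}\label{prop:code}
For every $j\ge1$ there is a non-empty list $U_j$ of at most $8j$ non-zero vectors in $\ZZ_2^j$, such that any two distinct linear maps $\ZZ_2^j\to\ZZ_2^n$ differ on at least a quarter of the list.
\end{prop}

\begin{proof}
Choose $8j$ vectors at random. By Hoeffding's inequality, a fixed non-zero linear form equals 1 on fewer than $2j$ of them with probability at most $e^{-j}$. As $2^je^{-j}<1$, there is a choice for which this happens to no form. Discard the zero vectors. The difference of two distinct linear maps has a non-zero coordinate, which is such a form.
\end{proof}

\begin{algorithm}[tbh]
\caption{\textsc{Test-Isomorphism}$(f,g,\eps)$}
\begin{algorithmic}[1]
\FOR{each of 1000 rounds}
\STATE Pick $x,y,z\in\ZZ_2^n$ at random, and reject if one of \eqref{eq:c1}--\eqref{eq:c3} fails.\label{line:checks}
\ENDFOR
\STATE Set $j=\lceil\log(11/\eps)\rceil$ and pick a uniformly random linear map $X:\ZZ_2^j\to\ZZ_2^n$.
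\STATE Find a linear map $T:\ZZ_2^j\to\ZZ_2^n$ that satisfies $T(u)=R(X(u))$ on as many entries $u$ of $U_j$ as possible.
\STATE Accept if $g(X(u))=f(T(u))$ for every non-zero $u\in\ZZ_2^j$, and otherwise reject.\label{line:compare}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
By Proposition~\ref{prop:locating}, we may assume that $f$ is locating. The algorithm calls \textsc{Recover} at most $5000+8j$ times, and makes $2^j-1$ further queries. This is $O(n\log(1/\eps)+1/\eps)$ queries in total, and all of them are determined by the random choices alone.

If $g=f_\sigma$, then $R(x)=x_\sigma$ for all $x$, by Proposition~\ref{prop:recover}. All the checks in line~\ref{line:checks} pass, $T(u)=X(u)_\sigma$ for all $u$, and the algorithm accepts.

Now let $g$ be $\eps$-far from every copy of $f$, and let $\rho$ be as in Lemma~\ref{lem:checks}. If $\rho\ge1/200$, the first loop rejects with probability at least $1-e^{-5}$. Otherwise, fix the permutation $\sigma$ provided by the lemma. The points $X(u)$, $u\ne0$, are uniform and pairwise independent. We consider two bad events.

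The first is that $R(X(u))\ne X(u)_\sigma$ on at least an eighth of $U_j$. By Markov's inequality, its probability is at most $8/100$. If it does not occur, then each of the linear maps $T$ and $u\mapsto X(u)_\sigma$ differs from $R\circ X$ on less than an eighth of $U_j$. By Proposition~\ref{prop:code} they are equal, and so line~\ref{line:compare} compares $g(X(u))$ with $f_\sigma(X(u))$.

The second is that $g$ and $f_\sigma$ agree on all the points $X(u)$, $u\ne0$. There are $2^j-1\ge10/\eps$ such points, and each is a disagreement with probability at least $\eps$. By Chebyshev's inequality, this event has probability at most $1/10$.

If neither event occurs, the algorithm rejects. In all cases it therefore rejects with probability at least $4/5$.
\end{proof}

Since \textsc{Recover} withstands noise, a small change makes the tester tolerant.

\begin{prop}\label{prop:tolerant}
Let $f$ be locating and let $0\le\delta\le10^{-7}$. With $O(n\log(1/\eps)+1/\eps^2)$ non-adaptive queries one can distinguish, with probability at least $2/3$, the functions that are $\delta$-close to some copy of $f$ from those that are $(\delta+\eps)$-far from all copies.
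\end{prop}

\begin{proof}
Take $j=\lceil\log(11/\eps^2)\rceil$, and in line~\ref{line:compare} accept if the fraction of disagreements is less than $\delta+\eps/2$. Fix any $\sigma$. By Chebyshev's inequality, with probability at least $9/10$, the fraction of non-zero $u$ with $g(X(u))\ne f_\sigma(X(u))$ differs from the distance between $g$ and $f_\sigma$ by less than $\eps/2$. This replaces the second bad event, and far functions are rejected as before.

If $g$ is $\delta$-close to $f_\sigma$, then by Proposition~\ref{prop:recover} the first loop rejects with probability at most $5000\cdot20\delta\le1/100$, and the first bad event has probability at most $160\delta$. Hence $g$ is accepted with probability at least $4/5$.
\end{proof}

\subsection{Testing typical juntas}\label{sec:juntas}

For a set $J\subseteq[n]$, let $x_{\overline J}y_J$ be the vector that agrees with $y$ on $J$ and with $x$ elsewhere. The \emph{influence} of $J$ is
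$$
\Inf_g(J)=\Pr_{x,y}[g(x)\ne g(x_{\overline J}y_J)]\ .
$$
We use two known facts. Influence is monotone in $J$~\cite{FKRSS}, and in a random core of $k$ variables, with probability $1-2^{-\Omega(k)}$, every variable has influence greater than $0.1$~\cite{AW}. As in~\cite{AW}, we begin by probing random sets that are likely to contain a relevant variable. Each successful probe is followed by a binary search, as in Blais's junta tester~\cite{B}.

\begin{algorithm}[tbh]
\caption{\textsc{Test-Junta-Isomorphism}$(h,k,g,\eps)$, where $h$ is the core}
\begin{algorithmic}[1]
\STATE Set $J=\emptyset$.
\FOR{at most $400k$ rounds, as long as $|J|<k$}
\STATE Let $s=k-|J|$. Pick a random set $A\subseteq\overline J$ of size $\lceil|\overline J|/s\rceil$, and random $x,y\in\ZZ_2^n$.
\STATE If $g(x)\ne g(x_{\overline A}y_A)$, use binary search between these two inputs to find a variable in $A$ on which $g$ depends, and add it to $J$.
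\ENDFOR
\STATE Reject if $|J|<k$.
\STATE Pick $\lceil200/\eps\rceil$ random pairs $x,y$, and reject if $g(x)\ne g(x_Jy_{\overline J})$ for one of them.\label{line:rest}
\STATE Fix the variables outside $J$ at random, and let $g'$ be the resulting function of $k$ variables.
\STATE Return \textsc{Test-Isomorphism}$(h,g',\eps/2)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:juntas}]
Almost every core $h$ is locating and has all its influences greater than $0.1$. Assume that $h$ has both properties. There is at most one binary search for each value of $s$, so together the searches use at most
$$
\sum_{s=1}^k\big(\log(n/s)+1\big)\le k\log(en/k)+k
$$
queries. The other steps use $O(k\log(1/\eps)+1/\eps)$ queries.

Suppose that $g$ is a copy of the junta. In each round, $\overline J$ contains $s$ relevant variables, and $A$ misses all of them with probability at most $(1-1/s)^s\le1/e$. By monotonicity, the round enlarges $J$ with probability at least $0.1(1-1/e)>0.06$. The expected number of rounds needed is thus at most $17k$, and with probability at least $0.95$ the loop finds all the relevant variables. In that case line~\ref{line:rest} does not reject, $g'$ is a copy of $h$, and the algorithm accepts.

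Suppose that $g$ is $\eps$-far from all copies of the junta, and that the loop ends with $|J|=k$. If $\Inf_g(\overline J)\ge\eps/40$, then line~\ref{line:rest} rejects with probability at least $1-e^{-5}$. Otherwise, regard $g'$ as a function of all $n$ variables. Its expected distance from $g$ equals $\Inf_g(\overline J)$, so with probability at least $0.95$ it is $\eps/2$-close to $g$. It is then $\eps/2$-far from every copy of $h$ on $J$, and the last step rejects with probability at least $4/5$. As $0.95\cdot 4/5>2/3$, the proof is complete.
\end{proof}

\section{A function that is hard to test}\label{sec:lower}

A query to a polynomial over $\ZZ_2$ reveals a parity of its coefficients, an observation also used in~\cite{BCK}. Sa\u{g}lam's lower bound for parities~\cite{S} shows that it is hard to tell, from such queries, the exact number of steps in a random walk on the coefficient vectors. It is natural to try to apply this to a sum of $\Theta(m)$ independent random monomials $x_iy_j$. The difficulty is that such monomials share variables in an uncontrolled way, so two sums of the same length are rarely isomorphic.

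We therefore use a different walk. It has more than $m$ steps and $m^{\Omega(m)}$ trajectories, and yet its length almost always determines the resulting polynomial up to isomorphism. Section~\ref{sec:tours} describes this walk, Section~\ref{sec:three} applies Sa\u{g}lam's inequality to it, and Section~\ref{sec:bound} derives the lower bound. Throughout, $m$ tends to infinity and $r=\lfloor m^{1/3}\rfloor$.

\subsection{Properties of tours}\label{sec:tours}

\begin{definition}
A \emph{tour of excess $s$} is a walk of length $m+2s$ on the subsets of $[m]$, from $\emptyset$ to $[m]$, in which every step adds or removes one element. A step between $B$ and $B\cup\{j\}$, where $j\notin B$, has the \emph{label} $(|B|+1,j)$, regardless of its direction. The polynomial of a tour $w$ is
$$
Q_w=\sum x_iy_j\pmod 2\ ,
$$
where the sum ranges over the steps of $w$, and $(i,j)$ is the label of the step.
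\end{definition}

Let $Z_s$ be the number of tours of excess $s$, and let $\mu_s$ be the distribution of $Q_w$ for a uniformly chosen such tour. A tour of excess zero gives a perfect matching. Each additional unit of excess will typically create one double star.

\begin{prop}\label{prop:tours}
For $s\in\{r-1,r,r+1\}$ we have
\begin{equation}\label{eq:Z}
Z_s=(1+o(1))\,(m+2s)!\,\frac{(m/6)^s}{s!}\ .
\end{equation}
Moreover, a polynomial drawn from $\mu_s$ is an isomorphic copy of $F_{m,s}$ with probability $1-o(1)$.
\end{prop}

\begin{proof}
Recording the element changed at each step identifies tours with words of length $t=m+2s$ over $[m]$ in which every letter appears an odd number of times. There are $t!/\prod_j(2c_j+1)!$ words in which each letter $j$ appears $2c_j+1$ times, where $\sum_jc_j=s$. By induction, $(2c+1)!\ge6^cc!$ for all $c\ge0$. Therefore
$$
Z_s\le\frac{t!}{6^s}\sum_{c_1+\cdots+c_m=s}\ \prod_j\frac1{c_j!}=t!\,\frac{(m/6)^s}{s!}\ .
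$$
The number of words with all $c_j\le1$ is $t!\binom ms6^{-s}$, which is at least $1-s^2/m$ times this upper bound. Since $s^2/m=o(1)$, this proves~\eqref{eq:Z}. It also shows that in almost every tour, $s$ letters appear three times and the others appear once.

Condition on this event, and call a position \emph{marked} if its letter appears three times. The marked positions form a uniformly random set of size $3s$. With probability $1-O(s^2/m)$, every two of them are at distance at least three. We claim that in this case $Q_w$ is a copy of $F_{m,s}$.

The steps that remove an element are exactly the second occurrences of the repeated letters. If $\tau$ is such a step, then $\tau-1$ and $\tau+1$ are unmarked steps that add an element. Hence the labels of these three steps have the same first coordinate. The $s$ triples $\{\tau-1,\tau,\tau+1\}$ are disjoint, and each contains just one marked position. After deleting the last two steps of every triple, we are left with $m$ steps whose labels have the first coordinates $1,\ldots,m$, in this order. Thus each $i\in[m]$ is the first coordinate either of exactly one step, or of exactly the three steps of one triple. In particular, all the labels are distinct.

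Now consider a repeated letter $j$, and let $(i,j)$ be the label of its second occurrence. The variable $x_i$ is multiplied by $y_j$ and by two other variables. These correspond to unmarked steps, so they appear in no other monomial. The variable $y_j$ is multiplied by $x_i$ and by two other variables. These correspond to the first and third occurrences of $j$, which lie outside all the triples, so they too appear in no other monomial. These five monomials form a double star. Every remaining step is unmarked and lies outside the triples, and so gives an isolated edge. This is the structure of~\eqref{eq:F}.
\end{proof}

\subsection{Comparing three lengths}\label{sec:three}

Our main tool is the following inequality.

\begin{theo}[Sa\u{g}lam~\cite{S}]\label{thm:saglam}
For every $\alpha>0$ there is $\beta>0$ with the following property. Let $S$ be a symmetric matrix with non-negative entries, let $u,v$ be non-negative vectors of Euclidean norm 1, and put $M_t=\langle v,S^tu\rangle$. Then for every $t\ge2$,
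$$
M_{t+2}\ge t^{1-\alpha}M_t^{1+2/t}\qquad\text{or}\qquad M_{t+2}M_{t-2}\ge\beta M_t^2\ .
$$
\end{theo}

Both alternatives are unaffected by scaling $S$, so no normalization of the matrix is needed. We deduce that a sequence of answers which is not too unlikely for excess $r$ is comparably likely for excess $r-1$ or $r+1$.

\begin{lemma}\label{lem:leaf}
There is a constant $0<\kappa\le1$ such that the following holds for all large $m$. Let $q\le\frac1{12}m\log m$. Fix inputs $z^1,\ldots,z^q$ and a vector $b\in\ZZ_2^q$, and let
$$
p_s=\Pr_{Q\sim\mu_s}\big[(Q(z^1),\ldots,Q(z^q))=b\big]\ .
$$
If $p_r\ge2^{-q-2}$, then $p_{r-1}+p_{r+1}\ge\kappa p_r$.
\end{lemma}

\begin{proof}
Let $h_{ij}\in\ZZ_2^q$ be the vector of values of the monomial $x_iy_j$ at $z^1,\ldots,z^q$. Define a graph on the pairs $(B,a)$ with $B\subseteq[m]$ and $a\in\ZZ_2^q$, by joining
$$
(B,a)\quad\text{and}\quad\big(B\cup\{j\},\,a+h_{|B|+1,\,j}\big)\qquad\text{for every }j\notin B\ .
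$$
Let $S$ be its adjacency matrix, and let $u$ and $v$ be the indicator vectors of $(\emptyset,0)$ and $([m],b)$.

Crossing an edge in either direction adds the same vector to the second coordinate. Every tour $w$ therefore lifts to a unique walk starting at $(\emptyset,0)$, and this walk ends at $([m],(Q_w(z^1),\ldots,Q_w(z^q)))$. It follows that
$$
M_{m+2s}=Z_sp_s\ .
$$
Apply Theorem~\ref{thm:saglam} with $\alpha=1/12$ and $t=m+2r$.

Suppose that the first alternative holds. By~\eqref{eq:Z}, for large $m$ we have $Z_r\ge t!\ge(t/e)^t$ and $Z_{r+1}/Z_r\le m^3/r$. By the assumptions on $p_r$ and $q$, we also have $p_r^{2/t}\ge2^{-2(q+2)/m}\ge m^{-1/6}/2$. Hence
$$
\frac{p_{r+1}}{p_r}\ \ge\ t^{11/12}\,Z_r^{2/t}\,p_r^{2/t}\,\frac{Z_r}{Z_{r+1}}\ \ge\ m^{11/12}\cdot\frac{m^2}{e^2}\cdot\frac{m^{-1/6}}2\cdot\frac r{m^3}\ =\ \Omega(m^{1/12})\ ,
$$
which exceeds 1 for large $m$.

Suppose that the second alternative holds. By~\eqref{eq:Z}, $Z_{r-1}Z_{r+1}=(1+o(1))Z_r^2$, so for large $m$ we get $p_{r-1}p_{r+1}\ge\beta p_r^2/2$. By the inequality of arithmetic and geometric means, $p_{r-1}+p_{r+1}\ge\sqrt{2\beta}\,p_r$.

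The lemma follows with $\kappa=\min\{1,\sqrt{2\beta}\}$.
\end{proof}

\begin{remark}
The choice of $r$ meets two opposite demands. Proposition~\ref{prop:tours} needs $r=o(\sqrt m)$, so that the double stars do not interact. Lemma~\ref{lem:leaf} needs $r=m^{\Omega(1)}$, since the factor $r$ in its first case pays for the information revealed by the queries.
\end{remark}

\subsection{The lower bound}\label{sec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume that $k$ is large. Every copy of $F_{m,r}$ has $m+2r$ monomials, while a copy of $F_{m,r\pm1}$ has $m+2r\pm2$. Their difference is a non-zero multilinear polynomial of degree at most two, which equals 1 on at least a quarter of the inputs. Thus the copies of $F_{m,r\pm1}$ are $\frac14$-far from all copies of $F_{m,r}$, whatever the number of additional variables.

Let $\eta=\kappa/20$, and consider a $\frac14$-tester for $F_{m,r}$. Repeating it a constant number of times and taking the majority reduces its error probability to $\eta$. Let $q$ be the number of queries of the resulting tester. It suffices to show that $q>\frac1{12}m\log m$, so assume otherwise.

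By Proposition~\ref{prop:tours}, the tester rejects $\mu_r$ with probability at most $\eta+o(1)$, and accepts each of $\mu_{r-1}$ and $\mu_{r+1}$ with probability at most $\eta+o(1)$. By fixing its random choices, we obtain a deterministic decision tree for which
\begin{equation}\label{eq:errors}
\Pr_{\mu_r}[\text{reject}]+\Pr_{\mu_{r-1}}[\text{accept}]+\Pr_{\mu_{r+1}}[\text{accept}]\le4\eta\ .
\end{equation}
We may assume that all its leaves have depth $q$. A function reaches a given leaf exactly when it takes $q$ prescribed values at $q$ prescribed inputs, so Lemma~\ref{lem:leaf} applies to each leaf separately.

Call a leaf \emph{heavy} if its probability under $\mu_r$ is at least $2^{-q-2}$. There are $2^q$ leaves, so those that are not heavy have total probability at most $1/4$. By~\eqref{eq:errors}, the heavy accepting leaves have total probability at least $3/4-4\eta\ge1/2$ under $\mu_r$. Summing Lemma~\ref{lem:leaf} over these leaves gives
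$$
\Pr_{\mu_{r-1}}[\text{accept}]+\Pr_{\mu_{r+1}}[\text{accept}]\ge\kappa/2=10\eta\ ,
$$
which contradicts~\eqref{eq:errors}.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

For a constant distance parameter, testing isomorphism takes $\Theta(n)$ queries for a typical function and $\Theta(n\log n)$ queries in the worst case. The number of isomorphic copies does not account for the difference, since a typical function has more copies than the hard polynomial. A typical function is easier because a small subcube reveals its own position.

For juntas we have determined the worst case for all $k\le n$, but the typical case only for $k=\Omega(n)$, where it is $\Theta(k)$. The obstacle is check~\eqref{eq:c3}. It rules out repeated dictators because the parity of all the relevant variables is known to the tester. When most variables are irrelevant this parity is not known, and Theorem~\ref{thm:juntas} pays for finding the relevant ones.

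\begin{question*}
For $n\ge k^2$, does almost every $k$-junta require $\Omega(k\log k)$ queries?
\end{question*}

We do not claim that the dependence on $\eps$ in Theorem~\ref{thm:typical} is optimal. In addition, Proposition~\ref{prop:tolerant} only handles small noise rates. At higher rates a subcube may match several frames, and one would have to test the consistency of lists instead of single vectors.

\begin{question*}
For almost every $f$ and every fixed $\eps>0$, can the distance from an arbitrary function $g$ to the nearest copy of $f$ be estimated within $\eps$ using $O(n)$ queries?
\end{question*}

\end{document}
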